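\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\cliq}[1]{\mathcal{C}(#1)}
\newcommand{\bund}[1]{\mathcal{B}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On Maxcliques and Canonical Representations\\ of Helly Circular-Arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Köbler, Kuhnert, and Verbitsky proved that canonical Helly arc models of Helly
circular-arc graphs can be computed in logarithmic space. We give a short proof
of their theorem. Its core is that every maximal clique of such a graph is
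either the common closed neighborhood of three vertices or the set of vertices
strictly dominated by neither of two vertices. The maximal cliques can therefore
be read directly off the graph, with no need for normalized models or
intersection matrices. The only result used without proof is the logspace
canonization of interval hypergraphs.
\end{abstract}

\section{Introduction}

A graph is a \emph{circular-arc (CA) graph} if its vertices can be assigned arcs
of a circle so that two vertices are adjacent exactly when their arcs meet. The
assignment is an \emph{arc representation}, and the resulting family of arcs is
an \emph{arc model}. With intervals of a line in place of arcs, one obtains the
\emph{interval graphs}. Intervals have the \emph{Helly property}: any number of
them that meet pairwise share a point. Arcs may fail to have it. The graphs
possessing an arc model that does have it are the \emph{Helly circular-arc (HCA)
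graphs}.

The \emph{canonical representation problem} for HCA graphs asks for a Helly arc
representation of a given HCA graph, with the requirement that the model depend
only on the isomorphism type of the graph. Isomorphism can then be tested by
comparing models.

The study of HCA graphs goes back to Gavril~\cite{Gavril74}. Linear time suffices
both for constructing a Helly model (Joeris et~al.~\cite{JLMSS11}) and for testing
isomorphism (Curtis et~al.~\cite{Curtis13}). A preprint of
Krawczyk~\cite{Krawczyk24} extends the latter bound to all CA graphs. As for space
complexity, canonical representations of interval graphs were computed in
logspace by Köbler, Kuhnert, Laubner, and Verbitsky~\cite{KKLV11}. Our purpose is
to give a simple proof of the corresponding result for HCA graphs.

\begin{theorem}[Köbler, Kuhnert, and Verbitsky~\cite{KKV13,KKV16}]\label{thm:main}
There is a logspace algorithm that computes a Helly arc representation of any
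given HCA graph so that isomorphic graphs get equal arc models.
\end{theorem}

We know of three earlier proofs. The first one~\cite{KKV13} transforms the graph
into a matrix that prescribes intersection types of intervals, and canonizes
this matrix by a logspace version of McConnell's $\Delta$~trees~\cite{McC03}.
Chandoo~\cite{Chandoo16,Chandoo18} extends this method to larger classes of CA
graphs, again relying on the canonization of interval matrices. The proof
in~\cite{KKV16} avoids $\Delta$~trees. It computes the sizes of all pairwise
intersections in a suitably normalized model, flips the arcs of one maximal
clique, reconstructs an interval system from the new sizes, adjusts its
endpoints, and flips back. The model obtained in this way serves only to find the
maximal cliques, from which the canonical model is then built.

\paragraph{Our strategy.}
We keep the outer frame of~\cite{KKV16}. By a theorem of Gavril, the maximal
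cliques (\emph{maxcliques}) of an HCA graph can serve as the points of a Helly arc
model. Once they are known, a canonical circular order on them is obtained by a
short reduction~\cite{KKV12} to the interval case~\cite{KKLV11}. Gavril's theorem
and the reduction are proved in Sections~\ref{s:bundle} and~\ref{s:canon}, so that
no fact about circular arcs is taken on trust. The interval case is cited, and
the proof in~\cite{KKV16} depends on it in the same way.

The obstacle identified in~\cite{KKV16} is finding the maxcliques. In an interval
graph each of them is the common closed neighborhood of two
vertices~\cite{OpsutR81,Laubner10,KKLV11}, whereas for HCA graphs no bounded number
of vertices is enough (Remark~\ref{rem:both}). We show in Section~\ref{s:three}
that, whenever three vertices are not enough, the maxclique has another equally
simple description: it consists of the vertices strictly dominated by neither of
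two vertices. Thus all maxcliques can be found by trying all pairs and triples of
vertices, as we do in Section~\ref{s:repr}. This dichotomy, Lemma~\ref{lem:three},
is our contribution. Its proof applies to an arbitrary Helly model, needs no
removal of twins or universal vertices, and replaces Sections~5--8
of~\cite{KKV16}.

Describing cliques by a few vertices is an established idea.
Laubner~\cite{Laubner10} uses pairs for interval graphs, and
Grußien~\cite{Grussien19} uses triples for chordal claw-free graphs. For HCA
graphs, \cite[Lemma~8.3]{KKV16} locates one maxclique by an extremal choice of two
vertices, and our proof also starts with such a choice. Closest to our lemma is
Chandoo's first-order description of the arcs passing through an endpoint of a
given arc~\cite[Section~4]{Chandoo16}. He uses it to select arcs for flipping,
though it could presumably be adapted to list the maxcliques. That description
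rests on normalized models and on a classification of triples of overlapping
arcs, neither of which is needed here.

\section{Formal definitions}

\paragraph{Hypergraphs.}
A \emph{hypergraph} $\calH$ is a multiset of nonempty subsets, called
\emph{hyperedges}, of a finite nonempty set $V(\calH)$. An \emph{isomorphism} of
hypergraphs is a bijection between their vertex sets that transforms one multiset
into the other. In particular, it respects multiplicities.

\paragraph{Intervals and arcs.}
Let $m\ge1$. We call the set $\{1,\dots,m\}$ a \emph{line} when it is ordered as
usual, and a \emph{circle} when in addition $1$ follows~$m$. A nonempty set of
consecutive points is an \emph{interval} in the first case and an \emph{arc} in the
second. The whole circle counts as an arc.

An \emph{arc representation} of a hypergraph $\calH$ is a bijection $\rho$ from
$V(\calH)$ to a circle that takes each hyperedge to an arc. The hypergraph
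$\rho(\calH)$ is the corresponding \emph{model}, and $\calH$ is a \emph{CA
hypergraph} if such a $\rho$ exists. \emph{Interval representations} and
\emph{interval hypergraphs} are defined in the same way with a line. A
\emph{representation scheme} for a class of hypergraphs or graphs selects a
representation for each member of the class. It is \emph{canonical} if isomorphic
members get equal models.

\paragraph{Graphs.}
Graphs are finite and simple and have at least one vertex. We write $\cliq G$ for
the set of maxcliques of~$G$, and $N[v]$ for the set consisting of a vertex $v$ and
its neighbors. A vertex $u$ \emph{dominates} a vertex $z$ if $N[z]\subsetneq N[u]$;
note that the inclusion is strict. For vertices $u,v,w$, not necessarily distinct,
let
\begin{align*}
N[u,v,w]&=N[u]\cap N[v]\cap N[w],\\
R(u,v)&=\{z\in V(G):\text{neither $u$ nor $v$ dominates $z$}\}.
\end{align*}

\paragraph{Helly arc representations.}
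An \emph{arc representation} of a graph $G$ is a map $\alpha$ from $V(G)$ to the
arcs of a circle such that $\alpha(u)\cap\alpha(v)\ne\emptyset$ iff $u\in N[v]$. It
is \emph{Helly} if, for every clique~$Q$, the arcs $\alpha(v)$ with $v\in Q$ have a
common point. Its \emph{model} is the multiset of all the arcs $\alpha(v)$. As
in~\cite{KKV16}, vertices with equal closed neighborhoods may get the same arc.

\section{Maxcliques as points of a circle}\label{s:bundle}

Following~\cite{KKLV11,KKV16}, we call $B_v=\{C\in\cliq G: v\in C\}$ the
\emph{bundle} of a vertex~$v$. The \emph{bundle hypergraph} $\bund G$ has vertex set
$\cliq G$ and one hyperedge $B_v$ for each $v\in V(G)$.

\begin{lemma}[Gavril~\cite{Gavril74}]\label{lem:Gavril}
Let $G$ be a graph.
\begin{enumerate}
\item If $G$ is an HCA graph, then $\bund G$ is a CA hypergraph.
\item If $\rho$ is an arc representation of $\bund G$, then $v\mapsto\rho(B_v)$ is a
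Helly arc representation of~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Take a Helly arc representation $\alpha$ of~$G$ and, for each
maxclique~$C$, a point $p_C$ common to the arcs of~$C$. As $C$ is maximal,
$p_C\in\alpha(v)$ holds iff $v\in C$. Hence the points $p_C$ are distinct, and in the
circular order that they induce on $\cliq G$ each bundle
$B_v=\{C:p_C\in\alpha(v)\}$ is consecutive.

\textbf{2.} A set of vertices is a clique iff it lies in a maxclique, that is, iff
the bundles of these vertices have a common element. Applied to pairs, this shows
that we have an arc representation. Applied to all cliques, it gives the Helly
property.
\end{proof}

\section{Getting canonicity from the interval case}\label{s:canon}

The following is the one result that we use without proof. It covers hypergraphs
with multiple hyperedges; see also~\cite[Section~3]{KKV12}.

\begin{lemma}[Köbler, Kuhnert, Laubner, and Verbitsky~\cite{KKLV11}]\label{lem:interval}
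Interval hypergraphs have a canonical interval representation scheme computable
in logspace.
\end{lemma}

It was carried over to the circle in~\cite{KKV12} by means of Tucker's
complementation argument~\cite{Tucker71}. We recall the reduction for completeness.
Here and below we use that logspace computable functions are closed under
composition.

\begin{lemma}[Köbler, Kuhnert, and Verbitsky~\cite{KKV12}]\label{lem:circular}
CA hypergraphs have a canonical arc representation scheme computable in logspace.
\end{lemma}

\begin{proof}
Let $\calH$ be a CA hypergraph on $X$ with $k$ hyperedges, counted with
multiplicity. For $x\in X$, form a hypergraph $\calH_x$ on $X$ by deleting the
hyperedges equal to $X$ and replacing every other hyperedge $H\ni x$ with $k+1$
copies of $X\setminus H$. Cutting the circle at $x$ shows that $\calH_x$ is an
interval hypergraph. Let $\rho_x$ be its representation given by
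Lemma~\ref{lem:interval}. Since intervals and their nonempty complements are arcs,
$\rho_x$ is an arc representation of~$\calH$.

The model $\rho_x(\calH)$ is determined by $\rho_x(\calH_x)$ and~$k$. Indeed, an
interval of multiplicity $a+(k+1)b$, where $0\le a\le k$, stands for $a$ copies of
itself and $b$ copies of its complement, and the rest of the $k$ arcs equal the
whole circle. An isomorphism $\phi$ from $\calH$ to $\calK$ takes $\calH_x$ to
$\calK_{\phi(x)}$, so the set of models $\{\rho_x(\calH):x\in X\}$ depends only on
the isomorphism type of~$\calH$. We output a $\rho_x$ whose model, written as a
sorted list, is lexicographically least.
\end{proof}

\section{Describing a maxclique by three vertices}\label{s:three}

\begin{lemma}\label{lem:three}
Every maxclique $C$ of an HCA graph $G$ is equal to $R(u,v)$ or to $N[u,v,w]$ for
some $u,v,w\in C$.
\end{lemma}

\begin{figure}[t]
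\centering
\begin{tikzpicture}[xscale=.95,yscale=.8]
  \fill[gray!20] (3.5,-.4) rectangle (7.5,3.4);
  \node at (5.5,3.8) {$I$};
  \draw[dashed] (0,-.4) -- (0,3.4) node[above] {$p$};
  \draw[dashed] (11,-.4) -- (11,3.4) node[above] {$p$};
  \node[left] at (-.1,3) {$\alpha(u)$};
  \draw[very thick] (0,3) -- (1,3) (3.5,3) -- (11,3);
  \draw[dotted] (1,3) -- node[above] {$\gamma(u)$} (3.5,3);
  \node[left] at (-.1,2) {$\alpha(v)$};
  \draw[very thick] (0,2) -- (7.5,2) (10,2) -- (11,2);
  \draw[dotted] (7.5,2) -- node[above] {$\gamma(v)$} (10,2);
  \node[left] at (-.1,1) {$\alpha(y)$};
  \draw[very thick] (2.8,1) -- (8.2,1);
  \node[left] at (-.1,0) {$\alpha(w)$};
  \draw[very thick] (0,0) -- (2.2,0) (8.8,0) -- (11,0);
\end{tikzpicture}
\caption{Lemma~\protect\ref{lem:three}, Case~2, with the circle cut at~$p$. The arc
$\alpha(y)$ covers~$I$, and so $\alpha(w)$ avoids~$I$.}\label{fig:gaps}
\end{figure}

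\begin{proof}
Call the vertices not in $C$ \emph{outer}. If there are none, then $C=N[u,u,u]$ for
any~$u$, so assume that there are some. Let $M$ consist of the vertices of $C$ that
dominate no vertex of~$C$. Every outer vertex $z$ has a non-neighbor in~$M$.
Indeed, $z$ has a non-neighbor in $C$ because $C$ is maximal, and one of smallest
degree belongs to~$M$, since any vertex that it dominates is a non-neighbor of $z$
of still smaller degree.

Fix a Helly arc representation $\alpha$ of $G$ and a point $p$ common to the arcs
of~$C$. Removing $p$ turns the circle into a line. For $c\in M$, the complement of
$\alpha(c)$ is empty or an interval of this line; call it the \emph{gap}
$\gamma(c)$. By the previous paragraph, the arc of each outer vertex lies within a
gap. In particular, it is an interval of the line.

Choose $u,v\in M$ so that $\gamma(u)$ contains the leftmost point of the union of
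all gaps and $\gamma(v)$ contains the rightmost one. Let $I$ be the set, possibly
empty, of points lying to the right of all of $\gamma(u)$ and to the left of all of
$\gamma(v)$; see Fig.~\ref{fig:gaps}. By the choice of $u$ and~$v$, a point that is in
some gap but in neither $\gamma(u)$ nor $\gamma(v)$ belongs to~$I$. Therefore
\begin{equation}\label{eq:I}
\alpha(z)\cap\alpha(u)\cap\alpha(v)\subseteq I\quad\text{for every outer vertex }z.
\end{equation}

\emph{Case 1: every outer vertex is dominated by $u$ or by~$v$.}
As $u$ and $v$ are in~$M$, they dominate no vertex of~$C$. Thus $C=R(u,v)$.

\emph{Case 2: some outer vertex $y$ is dominated by neither $u$ nor~$v$.}
Let $w\in C$ be a non-neighbor of~$y$. The arc $\alpha(y)$ is not contained in
$\alpha(u)$, for otherwise $N[y]\subseteq N[u]\setminus\{w\}\subsetneq N[u]$. So
$\alpha(y)$ meets $\gamma(u)$, and for the same reason it meets $\gamma(v)$. Being an
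interval, it contains~$I$. It follows that $\alpha(w)$ is disjoint from~$I$.

Now let $z$ be any outer vertex. By~\eqref{eq:I}, the arcs of $z,u,v,w$ have no
common point. Since $\alpha$ is Helly, $\{z,u,v,w\}$ is not a clique, and since
$u,v,w\in C$, this means that $z\notin N[u,v,w]$. On the other hand,
$C\subseteq N[u,v,w]$. Thus $C=N[u,v,w]$.
\end{proof}

\begin{remark}\label{rem:both}
Neither alternative can be dropped. In a cycle of length at least~4 no vertex
dominates another, so $R(u,v)$ is never a clique. For the other alternative, take a
circle with $k+1$ points, where $k\ge4$, and for each $i\le k$ the arc $\{i\}$ and its
complement. This model is Helly: a pairwise intersecting family shares the point
$i$ if it includes $\{i\}$, and the point $k+1$ if it has only long arcs. The $k$
long arcs form a maxclique~$C$. A set of vertices whose common closed neighborhood
is $C$ must lie in $C$ by maximality. It must then be all of~$C$, because $\{i\}$
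meets every long arc other than its own complement.
\end{remark}

\section{A canonical representation scheme in logspace}\label{s:repr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an HCA graph $G$ on $n$ vertices, the algorithm proceeds as follows.
\begin{description}
\item[\normalfont\itshape Step 1.]
Go through the $n^2$ sets $R(u,v)$ and the $n^3$ sets $N[u,v,w]$. List each of them
that is a maxclique and is not equal to an earlier set. By Lemma~\ref{lem:three},
the list is exactly~$\cliq G$.
\item[\normalfont\itshape Step 2.]
From this list form $\bund G$, which is a CA hypergraph by
Lemma~\ref{lem:Gavril}.1.
\item[\normalfont\itshape Step 3.]
Compute the canonical arc representation $\rho$ of $\bund G$ provided by
Lemma~\ref{lem:circular}, and output the map $v\mapsto\rho(B_v)$.
\end{description}

In Step~1, a set $S$ is stored as the two or three vertices that define it. Whether
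$z\in S$ can be decided by a scan through the vertices of~$G$. Equality of two such
sets needs one more loop. Moreover, $S$ is a maxclique iff the conditions $z\in S$
and $S\subseteq N[z]$ are equivalent for every vertex~$z$. Thus Step~1 uses a constant
number of vertex variables. Step~2 transposes the incidence matrix of the list, and
Step~3 takes logarithmic space by Lemma~\ref{lem:circular}.

By Lemma~\ref{lem:Gavril}.2, the output is a Helly arc representation of~$G$, and its
model is $\rho(\bund G)$. An isomorphism $\phi$ from $G$ to $G'$ induces a bijection
from $\cliq G$ to $\cliq{G'}$ that takes each $B_v$ to $B_{\phi(v)}$. Hence
$\bund G\cong\bund{G'}$, and the two graphs get equal models.
\end{proof}

So far the input was promised to be an HCA graph. The promise can be checked in
logspace too, which recovers the following consequence from~\cite{KKV13,KKV16}. The
test below borrows the extension step of the enumeration algorithm of Tsukiyama
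et~al.~\cite{TIAS77}.

\begin{corollary}
HCA graphs can be recognized, and tested for isomorphism, in logspace.
\end{corollary}

\begin{proof}
Two HCA graphs are isomorphic iff their canonical models are equal. For
recognition, run Step~1 on an arbitrary graph~$G$, obtaining a family
$\calF\subseteq\cliq G$. Test whether $\calF$ is nonempty and, for all $K\in\calF$ and
$z\in V(G)$, the clique $(K\cap N[z])\cup\{z\}$ lies in a member of~$\calF$. The test
succeeds if $\calF=\cliq G$. Conversely, if it succeeds, then every clique $Q$ lies in
a member of $\calF$ by induction on~$|Q|$: for $z\in Q$, the inclusion
$Q\setminus\{z\}\subseteq K$ implies $Q\subseteq(K\cap N[z])\cup\{z\}$. Hence
$\calF=\cliq G$.

If the test fails, $G$ is not an HCA graph by Lemma~\ref{lem:three}. Otherwise Step~2
correctly produces $\bund G$. Run the algorithm of Lemma~\ref{lem:circular} on it,
aborting if the space or time bound valid for CA inputs is exceeded. By
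Lemma~\ref{lem:Gavril}, $G$ is an HCA graph iff the result is an arc representation of
$\bund G$, and this can be checked in logspace.
\end{proof}

\end{document}
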